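\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\View}{\mathcal{V}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\hash}{\mathrm{hash}}
\newcommand{\spare}{\mathsf{spare}}
\newcommand{\recall}{\mathsf{recall}}
\newcommand{\proofof}[2]{\subsection*{Proof of #1~\ref{#2}}}

\title{Markovian avoidance couplings\\ with almost one walker per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many simple random walkers on the complete graph can be
coupled so that they never collide, when they move in turn and each
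move may depend only on their current positions. Such Markovian
avoidance couplings were known with order $n/\log n$ walkers on $n$
vertices, and with about $n/2$ walkers for special values of $n$.
Whether a linear number is possible for every $n$ was an open problem.
We prove that $n-O(\sqrt n\,\log^{3/2}n)$ walkers are possible for
every $n$, with or without loops.

The proof uses the flow argument that underlies the soundness of
approximate probabilistic bisimulation. Each walker is dealt menus of
one or two vertices, and a one-step inequality on sets of vertices lets
it extract an exact random walk from them. We then store the state of
the dealer in the positions of the walkers, without changing the law of
any single walker.
\end{abstract}

\section{Introduction}

Several agents that share a pool of resources may need to be
unpredictable and, at the same time, never use the same resource.
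Transmitters that hop between frequencies are a standard
example~\cite{Fel17}. Angel, Holroyd, Martin, Wilson and
Winkler~\cite{AHMWW13} formalised this requirement as an
\emph{avoidance coupling}. There are $k$ walkers on a graph, and they
move one at a time in a fixed cyclic order. No walker ever steps on
another, yet each of them, observed alone, performs an exact simple
random walk. The basic cases are the complete graph $K_n$ and the graph
$K_n^*$ obtained by adding a loop at each vertex.

The main concern of~\cite{AHMWW13} is with \emph{Markovian} couplings,
in which the law of a move depends only on the current positions and on
whose turn it is. The walkers then have no memory, no clock and no
shared source of randomness. This is a real restriction: two walkers
can avoid each other on $K_3^*$, but not in a Markovian way. For general
$n$, the best known Markovian couplings have order $n/\log n$ walkers.
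About $n/2$ walkers are possible when $n$ has a special form, but the
known ways of passing from $n$ to $n+1$ vertices introduce hidden state.
Constructing Markovian couplings with a linear number of walkers on
general $K_n$ or $K_n^*$ is stated as an open problem by Bates and
Sauermann~\cite[Section~2.1]{BS19}.

There are two obstacles. The first is exactness. A rule that makes each
step almost uniform is not enough, since any bias is eventually detected
along an infinite trajectory. The second is memory. On a crowded graph,
a vertex that a walker has just left is soon taken by another one. Still,
the first walker must return to it with the right probability, and the
natural way to arrange this is to remember who has been where.

\paragraph{Contributions}
We solve the problem, with the best possible constant.
Theorem~\ref{th:main} gives stationary Markovian avoidance couplings of
\[
  n-O\bigl(\sqrt n\,\log^{3/2}n\bigr)
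\]
walkers, on both $K_n$ and $K_n^*$. Hence the largest number of walkers
in a Markovian coupling is $(1-o(1))n$, and no upper bound $cn$ with
$c<1$ can hold.

To obtain exactness, we adapt the method that Bartoletti, Murgia and
Zunino~\cite{BMZ23} use for approximate probabilistic bisimulation. An
inequality is checked for one step and for every set of states, the
max-flow/min-cut theorem turns it into matching weights, and an
induction transfers the result to traces. Here the ideal system is the
random walk. The real system is a dealer that gives each walker a
\emph{menu}, made of a nearly uniform default vertex and, occasionally, a
second vertex. We show that the second vertex can absorb the whole error
of the first, so that the one-step inequality holds with no error term
(Theorem~\ref{th:simulation}).

To obtain the Markov property, we design the dealer so that its state
can be recovered from the positions of the walkers and a record of at
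most $n/10$ bits. The vertices have two colours, and the walkers are
grouped in pairs. A pair stores a bit by deciding which of its members
takes which colour. A single random bit per round hides the record from
every individual walker.

Section~\ref{sec:conveyor} describes the dealer and outlines its
analysis, with the full arguments in Appendix~\ref{sec:proofs}. The main
theorem is proved in Section~\ref{sec:markov}.

\section{Related work}

Our starting point is~\cite{AHMWW13}, which contains two lower bounds
for Markovian couplings. First, its Theorem~6.1 couples $2^d$ walkers on
$K_{2^{d+1}+1}$, $K^*_{2^{d+1}+1}$ and $K^*_{2^{d+1}}$. Second, its
Theorem~7.1 combines these by sums and products, and couples any
$k\le n/(8\log_2n)$ walkers on $K_n^*$ and any $k\le n/(56\log_2n)$
walkers on $K_n$. In the first construction, walkers read the coin flips
of the current round from the positions of those who have already moved.
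Our storage mechanism develops this idea, keeping the randomness of many
rounds. Unlike that construction, ours does not aim at minimum entropy.

Without the Markov property, about $n/4$ walkers can be coupled for
every $n$. This is shown in~\cite{AHMWW13} for $K_n^*$, and by
Feldheim~\cite{Fel17} for $K_n$. Feldheim perturbs a labelling of the
vertices by a random transposition in each round. His coupling is
Markovian if the walkers can also see the labels. Our dealer likewise
maintains a slowly changing labelling, but the walkers are able to
reconstruct it. In the other direction, Bates and Sauermann~\cite{BS19}
prove that every avoidance coupling on $K_n$ or $K_n^*$ has at most
$\lceil n-\ln n\rceil$ walkers. Couplings on other graphs are studied by
Infeld~\cite{Inf16}, and by Bates and Podder~\cite{BP21}, who also use
matching arguments of Hall type.

The passage from inequalities on sets to couplings goes back to Hall and
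to Strassen~\cite{Str65}. In the theory of probabilistic processes it
connects two descriptions of simulation, one by weight
functions~\cite{JL91} and one by inequalities on sets~\cite{DLT08}; the
use of network flows there follows Baier~\cite{Bai98}. Our
Lemma~\ref{lem:matching} is a special case of the matching lemma
in~\cite[Section~5]{BMZ23}. In that work a dummy node of capacity
$\delta$ takes up the unmatched probability, and the error grows
linearly with the number of steps. We replace the dummy node by vertices
that the walker can really visit.

Some further tools are standard. Analysing one card of a shuffle given
the trajectories of a few others is a technique used, for instance,
in~\cite{HMR12}. Small sample spaces with prescribed marginals are due
to Koller and Megiddo~\cite{KM94}. We also use greedy
codes~\cite{Gil52}, and graph colouring for compression with side
information~\cite{Wit76}. We prove the forms that we need.

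\section{Avoidance couplings}

Let $G$ be $K_n$ or $K_n^*$, with vertex set $V$. We write $\Gamma(x)$
for the set of neighbours of $x$, which is $V\setminus\{x\}$ in $K_n$
and $V$ in $K_n^*$. A process $(X_t)_{t\ge t_0}$ is a \emph{simple
random walk} if, given $X_{t_0},\dots,X_{t-1}$, the vertex $X_t$ is
uniform on $\Gamma(X_{t-1})$.

\begin{defi}[Avoidance Coupling]
An avoidance coupling of $k$ walkers on $G$ consists of simple random
walks $X^1,\dots,X^k$ on a common probability space such that, almost
surely, for all $t$ and all $i<i'$:
\[
  X^i_t\ne X^{i'}_t
  \qquad\text{and}\qquad
  X^i_{t+1}\ne X^{i'}_t .
\]
\end{defi}

In each round the walkers move in the order $1,\dots,k$. The
\emph{configuration} before the move of walker $i$ in round $t$ is
$(X^1_t,\dots,X^{i-1}_t,X^i_{t-1},\dots,X^k_{t-1})$. We use the Markov
property of~\cite{AHMWW13}, which applies to single moves.

\begin{defi}[Markovian Coupling]
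An avoidance coupling is Markovian if the conditional law of $X^i_t$,
given all earlier positions of all walkers, is a function of $i$ and of
the configuration before the move. This function must not depend on $t$.
The coupling is \emph{stationary} if, in addition, the law of
$(X^1_t,\dots,X^k_t)$ does not depend on $t$.
\end{defi}

\begin{exa}\label{ex:naive}
Suppose that each of $k<n$ walkers on $K_n$ moves to a uniformly chosen
empty vertex. This rule is Markovian and causes no collisions. However,
a walker can undo its last step only if none of the other $k-1$ walkers
takes the vertex that it left. So it undoes the step with probability
\[
  \frac1{n-k}\Bigl(1-\frac1{n-k}\Bigr)^{k-1},
\]
whereas a simple random walk does so with probability $1/(n-1)$. For
$n=4$ and $k=2$ these values are $1/4$ and $1/3$. When $n-k$ has order
$\sqrt n$, the first value is exponentially small in $\sqrt n$.
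\end{exa}

\section{Menus and simulation}\label{sec:menus}

We first consider a single walker, which in round $t$ must choose its
position from a random nonempty set $M_t\subseteq V$, its \emph{menu}.
What it knows before receiving $M_t$ is described by a random variable
$\View_t$, its \emph{view}.

\begin{defi}[Simulation]\label{def:simulation}
Let $(M_t)_{t\ge t_0}$ be menus, with $M_{t_0}$ a singleton. Let
$(\View_t)_{t>t_0}$ be finitely valued views such that $\View_t$
determines all earlier views and menus. The menus \emph{simulate} the
walk on $G$ if, almost surely, for all $t>t_0$, $x\in M_{t-1}$ and
$A\subseteq\Gamma(x)$:
\begin{equation}\label{eq:hall}
  \frac{|A|}{|\Gamma(x)|}\;\le\;\Pr(M_t\cap A\ne\emptyset\mid\View_t).
\end{equation}
We write $\mu_t$ for the conditional law of $M_t$ given $\View_t$.
\end{defi}

Inequality~\eqref{eq:hall} is the transfer condition of probabilistic
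simulation, for the relation that links a vertex to the menus containing
it. A flow argument converts it into a rule for choosing from the menu.

\begin{lem}[Matching]\label{lem:matching}
Let $x\in V$, and let $\mu$ be a distribution on nonempty subsets of $V$
with $\mu\{M:M\cap A\neq\emptyset\}\ge|A|/|\Gamma(x)|$ for all
$A\subseteq\Gamma(x)$. Then there are distributions $\sel(\mu,x,M)$, each
supported on $M$, such that $\sum_M\mu(M)\,\sel(\mu,x,M)$ is uniform on
$\Gamma(x)$.
\end{lem}

We fix one such function $\sel$ for the rest of the paper.

\begin{lem}[Soundness]\label{lem:soundness}
Suppose that the menus simulate the walk on $G$. Let $X_{t_0}$ be the
element of $M_{t_0}$, and draw $X_t$ from $\sel(\mu_t,X_{t-1},M_t)$
using fresh private coins. Then $X_t\in M_t$ for all $t$, and $(X_t)$ is
a simple random walk on $G$.
\end{lem}

\begin{proof}
The positions $X_{t_0},\dots,X_{t-1}$ are functions of $\View_t$ and of
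coins that are independent of $(\View_t,M_t)$. Given $\View_t$ and these
positions, the menu $M_t$ therefore still has law $\mu_t$. By
Lemma~\ref{lem:matching}, $X_t$ is then uniform on $\Gamma(X_{t-1})$.
\end{proof}

\begin{exa}
On $K_3^*$, let the menus be independent and equal to $\{1\}$, $\{2\}$
and $\{2,3\}$ with probabilities $1/3$, $1/6$ and $1/2$. They
satisfy~\eqref{eq:hall}. Choosing uniformly from the menu would favour
vertex $2$ over vertex $3$. The rule $\sel$ instead picks $2$ from
$\{2,3\}$ with probability $1/3$, which makes all three vertices equally
likely.
\end{exa}

\section{The conveyor}\label{sec:conveyor}

We now construct the dealer. Most vertices sit on a conveyor that
carries them past the walkers. In each round a few of them are taken off
and replaced, so that what a walker knows about the conveyor soon
becomes useless.

Let $\varepsilon>0$ be a small absolute constant, to be fixed in
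Section~\ref{sec:markov}. We assume that $n$ is sufficiently large, and
set
\begin{gather*}
  R=4\bigl\lfloor\varepsilon\sqrt{n/\ln n}\bigr\rfloor,\qquad
  z=3R,\qquad w=336R,\qquad
  h=\Bigl\lceil\frac{100\,n\ln n}{R}\Bigr\rceil,\\
  \theta=h/n,\qquad s=150h,\qquad
  m=\lfloor n/2\rfloor-1-2s-2h-w .
\end{gather*}
Thus $h=\Theta(\sqrt n\,\ln^{3/2}n)$ and $n-2m=O(h)$. We will often use
that $w=o(h)$, $Rw=o(n)$, $\theta=o(1)$ and $\theta R\ge100\ln n$.

There are $2m$ walkers, named $(j,e)$ with $1\le j\le m$ and
$e\in\{0,1\}$, and they move in lexicographic order. The two walkers
$(j,0)$ and $(j,1)$ form \emph{cell} $j$. We split $V$ into two
\emph{colours} $V_0$ and $V_1$, of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. Each colour has as many \emph{slots} as vertices:
\begin{itemize}
\item a set $I$ of $2h$ idle slots and a set $O$ of $w$ offer slots,
  which together form the \emph{hub};
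\item a set of \emph{tokens}, namely $m+1$ ring tokens named by the
  residues modulo $m+1$, two banks of $s$ spare tokens, and one unused
  token if a vertex is left over.
\end{itemize}
We use the letters $I$ and $O$ for either colour. An \emph{arrangement}
is a colour-preserving bijection from vertices to slots.

\begin{defi}[Shuffle]\label{def:shuffle}
A shuffle of one colour is the following random permutation of its
slots. First, choose a uniformly random matching of size $h$ between $I$
and the tokens, and exchange the contents of matched slots. Then permute
the contents of the hub uniformly at random.

A law on permutations is \emph{admissible} if its support is contained
in that of a shuffle, and the images of any $z$ slots have the same
joint law as under a shuffle.
\end{defi}

Fix an arrangement $\pi_0$. For $t\ge1$, we obtain $\pi_t$ from
$\pi_{t-1}$ by shuffling each colour. Round $t$ also has a random
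\emph{mode}, made of a uniform bit $e_t$ and an independent instruction.
With probability $1/2$ the instruction is $\spare(c,\delta)$, where
$(c,\delta)$ is uniform on $\{0,1\}\times\mathbb Z_m$. Otherwise it is
$\recall(a,i)$, where $(a,i)$ is uniform on
$\{1,\dots,R\}\times\{0,1,2\}$. All shuffles and modes are independent.

\begin{defi}[Items]
In round $t\ge1$, cell $j$ receives two or three vertices, its items.
For $c\in\{0,1\}$, item $c$ is the vertex that $\pi_t$ places on ring
token $j-t$ of colour $c$. These two items are the \emph{defaults}.
Item $2$ is the \emph{offer}, and it exists only in the following cases.
\begin{itemize}
\item Under $\spare(c,\delta)$, the cells $\delta+1,\dots,\delta+s$
  (modulo $m$) are offered, in order, the vertices on the $s$ tokens of
  bank $t\bmod2$ of colour $c$.
\item Under $\recall(a,i)$, let $v$ be item $i$ of cell $j$ in round
  $t-a$, if that item exists. The cell is offered $v$ if $\pi_t(v)\in O$
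  and either $a=1$ or $\pi_{t-1}(v)\in I$.
\end{itemize}
A cell with an offer is \emph{busy}.
\end{defi}

The items depend only on the shuffles and modes. Since $2w\le s$, at most
$s$ cells are busy in any round. From round $t_0=2R+1$ on, each cell $j$
also has a \emph{symbol} $b_{t,j}\in\{0,1\}$, which decides how its
defaults are shared. We leave the symbols unspecified for now, since they
will later carry the memory of the dealer.

\begin{defi}[Conveyor Menus]
In round $t\ge t_0$, walker $(j,e)$ \emph{owns} the default of colour
$b_{t,j}\oplus e$ of its cell. If $e=e_t$, it also owns the offer of its
cell, if any. Its menu consists of the items that it owns, except that
the offer is omitted if $t=t_0$, or if the other walker of the cell owned
that vertex in round $t-1$.
\end{defi}

\begin{lem}[Avoidance]\label{lem:avoidance}
Whatever the symbols are, walkers that choose from their menus never
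collide.
\end{lem}

\begin{exa}
Consider again the return that was too rare in Example~\ref{ex:naive}.
Let $v$ be a default of cell $j$ in round $t-2$. Normally $v$ goes on to
cell $j+1$ and then to cell $j+2$. With probability of order $w/n$,
however, it moves to $I$ in round $t-1$ and to $O$ in round $t$. With
probability $1/(12R)$, the mode of round $t$ then recalls $v$ for a given
walker of cell $j$. As $w$ is a large multiple of $R$, that walker can
return to $v$ with probability greater than $1/(n-1)$. The rule $\sel$
declines the surplus.
\end{exa}

We let a walker see the whole dealer, but with a delay of $R$ rounds.
Because of this, its rule will depend on a bounded part of the past.

\begin{defi}[View]\label{def:view}
For $t>t_0$, the view $\View_t$ of walker $(j,e)$ consists of:
\begin{itemize}
\item all shuffles up to round $t-R$;
\item all modes, and the symbols of cell $j$, up to round $t-1$;
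\item the items of cell $j$ up to round $t-2$, and the items that the
  walker owns in round $t-1$.
\end{itemize}
Its \emph{local data} are the \emph{phase} $t\bmod 2(m+1)$, the
arrangement $\pi_{t-R}$, the modes of rounds $t-R+1,\dots,t-1$, the items
of cell $j$ in rounds $t-2R,\dots,t-2$, and the items that it owns in
round $t-1$. Items are always listed together with their numbers.
\end{defi}

\begin{thm}[Simulation]\label{th:simulation}
Suppose that the symbols of cell $j$ are independent uniform bits,
independent of all shuffles and modes. Then the menus of each walker
$(j,e)$ simulate the walk on $K_n$ and the walk on $K_n^*$. Moreover,
$\mu_t$ is a function of $(j,e)$ and of the local data. The same holds if
the shuffles of each colour are drawn from a fixed admissible law.
\end{thm}

We now explain how the theorem reduces to a property of a single shuffle.
Complete proofs are in Appendix~\ref{sec:proofs}. The lemmas below
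concern the shuffles of Definition~\ref{def:shuffle}; admissible laws are
dealt with at the very end of the proof.

Fix a walker and a value of $\View_t$. Call a vertex \emph{recent} if it
was an item of the walker's cell in one of the rounds $t-R+1,\dots,t-2$,
or was owned by the walker in round $t-1$. Let $D$ be the default in
$M_t$, and let $Q$ be the other element of $M_t$, if there is one.
Inequality~\eqref{eq:hall} follows by a short calculation from the next
lemma. It says that no vertex is much too likely as a default, and that
offers make up for every deficit.

\begin{lem}\label{lem:estimates}
Under the hypothesis of Theorem~\ref{th:simulation}, let
$p(u)=\Pr(D=u\mid\View_t)$. Then:
\begin{enumerate}
\item $p(u)\le(1+7\theta)/n$ for every $u$, and $p(u)=0$ for
  $u\in M_{t-1}$;
\item $p(u)\ge(1-13\theta)/n$ if $u$ is not recent;
\item if $p(u)>0$ and $v\ne u$, then $\Pr(Q=v\mid\View_t,D=u)\ge f(v)$,
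  where $f(v)=4/n$ if $v$ is recent and $f(v)=50\theta/n$ otherwise.
\end{enumerate}
\end{lem}

The difficulty is that these bounds must hold for every view, however
unlikely. A bound on the mixing time of the shuffle is therefore not
enough. We isolate the kind of information that a view contains,
considering one colour over rounds $1,\dots,R$, with an arbitrary fixed
arrangement at time $0$.

\begin{defi}[Observation]
An observation is an event of positive probability that is a conjunction
of fewer than $z$ constraints. Each constraint concerns a vertex $v$ and
a time $1\le r\le R$, and is one of the following:
\begin{itemize}
\item a \emph{sighting} ``$\pi_r(v)=y$'', where $y$ is a token;
\item a \emph{grant} ``$\pi_r(v)\in O$'', or
  ``$\pi_{r-1}(v)\in I$ and $\pi_r(v)\in O$'';
\item a \emph{denial}, which is the negation of a grant.
\end{itemize}
A vertex is \emph{seen} if it occurs in a sighting or in a grant. A token
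is \emph{read} if it occurs in a sighting.
\end{defi}

\begin{lem}[Forgetting]\label{lem:forgetting}
Let $E$ be an observation, $x$ an unread token and $u$ a vertex. Then
\[
  \Pr(\pi_R(u)=x\mid E)\le\frac2n(1+7\theta).
\]
If $u$ is not seen, then also
$\Pr(\pi_R(u)=x\mid E)\ge\frac2n(1-13\theta)$.
\end{lem}

The proof is by symmetry. As soon as $x$ holds a vertex that is neither
$u$ nor mentioned in $E$, it is interchangeable with almost every other
token. The next lemma says that no observation can delay this moment for
long. The reason is that a vertex can leave an unread token, spend one
round in $I$, and land on another unread token, without affecting any
constraint.

\begin{lem}[Release]\label{lem:release}
Let $E$ be an observation and $x$ an unread token. Let $Z$ be a set of at
most $z$ vertices that includes those mentioned in $E$. Let $\kappa\ge0$
be the first time at which $x$ holds a vertex outside $Z$. Then
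$\Pr(\kappa>R/2\mid E)\le n^{-4}$.
\end{lem}

All these lemmas rest on the fact that a few known trajectories do not
prevent any other vertex from moving.

\begin{lem}\label{lem:shuffle}
Let $\sigma$ be a shuffle conditioned on the images of at most $z$ slots,
and let $y$ be another slot. Let $U$ be a set of tokens that omits at
most $2z$ of them. Then:
\begin{enumerate}
\item $\Pr(\sigma(y)\in I)\ge\theta$ and $\Pr(\sigma(y)\in O)\ge w/(7n)$;
\item if $y\in I$, then $\Pr(\sigma(y)\in U)\ge1/3$ and
  $\Pr(\sigma(y)\in O)\ge w/(7h)$.
\end{enumerate}
\end{lem}

\section{The Markov property}\label{sec:markov}

In this section we choose the symbols so that the walkers can run the
dealer themselves. This gives our main result.

\begin{thm}[Markovian Avoidance]\label{th:main}
There is a constant $C$ such that, for every $n\ge3$, both $K_n$ and
$K_n^*$ admit a stationary Markovian avoidance coupling of at least
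$n-C\sqrt n\,(\ln n)^{3/2}$ walkers.
\end{thm}

The symbols can hold only $m$ bits. An arrangement takes order $n\log n$
bits, and the shuffles of $2R$ rounds take even more. We deal with the
arrangement by noting that the walkers already stand on most of it, so a
short checksum identifies the rest. We deal with the shuffles by using an
admissible law of small support. Put
\[
  d=(n-2m)+2s+2(3h+w)=O(h),\qquad \ell=\lfloor m/3\rfloor .
\]
For a binary word $\alpha$ and a bit $\rho$, the word $\alpha\oplus\rho$
is obtained by adding $\rho$ to every letter modulo $2$.

\begin{lem}[Compression]\label{lem:compression}
For large $n$, there exist:
\begin{enumerate}
\item for each colour, an admissible law supported on at most $n^{2z}+1$
  permutations;
\item a map $\hash$ from arrangements to words of $O(d\log n)$ bits, which
  takes different values on any two distinct arrangements that differ on
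  at most $2d$ vertices;
\item a map $\enc:\{0,1\}^{\lfloor n/10\rfloor}\to\{0,1\}^\ell$ such that
  the words $\enc(S)\oplus\rho$, for distinct pairs $(S,\rho)$, are at
  Hamming distance greater than $2s$.
\end{enumerate}
\end{lem}

From now on the shuffles are drawn from these admissible laws. Each round
$t$ has two more independent uniform bits, $\tau_t$ and $\rho_t$. The
\emph{seed} $\omega_t$ consists of the two shuffles of round $t$, its
mode, and $\tau_t$. The bit $\rho_t$ is the \emph{pad}, and is not part of
the seed. We write the pair $(\omega_t,\rho_t)$ as a binary word $\xi_t$
of a fixed length $L=O(R\log n)$. The words $\xi_t$ are independent and
identically distributed, though not uniform.

\begin{defi}[Record]
For $t\ge t_0$, the record $S_t$ consists of the phase of $t$, the value
$\hash(\pi_t)$, and the following data for each round $t-2R,\dots,t$: its
seed and, for each offer slot, the cell (if any) to which the vertex in
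that slot was offered.
\end{defi}

The record takes $O(R^2\log n)+O(d\log n)$ bits. This is at most
$C_0\varepsilon^2n+o(n)$, where $C_0$ does not depend on $\varepsilon$.
We fix $\varepsilon$ so that, for large $n$, the record fits in
$\lfloor n/10\rfloor$ bits.

From $(S_t,\pi_t)$ we can undo the shuffles and obtain all arrangements
and items of rounds $t-2R,\dots,t$. Consequently,
$(S_{t-1},\pi_{t-1},\omega_t)$ determines $(S_t,\pi_t)$.

The record must remain readable while it is being rewritten, so we keep
two copies. We call the first $\ell$ cells the \emph{front}, the last
$\ell$ cells the \emph{back}, and the other cells the \emph{middle}. In
every round at least $\ell-s\ge L$ middle cells are not busy.

\begin{defi}[Symbols]\label{def:symbols}
For $t\ge t_0$, define bits $\alpha_{t,j}$ as follows. Along the front,
and again along the back, they spell $\enc(S_t)$. Along the first $L$
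middle cells that are not busy in round $t$, called the
\emph{generators}, they spell $\xi_{t+1}$. Elsewhere they are $0$. The
symbols are
\[
  b_{t,j}=
  \begin{cases}
    \tau_t & \text{if cell $j$ is busy in round $t$,}\\
    \alpha_{t,j}\oplus\rho_t & \text{otherwise.}
  \end{cases}
\]
\end{defi}

Taken together, the symbols reveal the record. The symbols of one cell
reveal nothing about the shuffles and modes.

\begin{lem}[Hiding]\label{lem:hiding}
For each fixed $j$, the symbols $(b_{t,j})_{t\ge t_0}$ are independent
uniform bits, independent of all shuffles and modes.
\end{lem}

\begin{proof}
Fix $T\ge t_0$, and condition on all seeds and on $\rho_{T+1}$. Records
and busy cells do not depend on the pads, so $\alpha_{t,j}$ is now a
function of $\rho_{t+1}$ alone. The map
\[
  (\rho_t)_{t_0\le t\le T}\;\longmapsto\;
  (\alpha_{t,j}\oplus\rho_t)_{t_0\le t\le T}
\]
is a bijection, since it can be inverted from $t=T$ downwards. Hence the
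bits $\alpha_{t,j}\oplus\rho_t$ are independent and uniform, and
independent of the seeds.

Now condition only on the shuffles and modes. All the bits $\tau_t$ and
$\alpha_{t,j}\oplus\rho_t$ are then independent and uniform. The
conditioning fixes, for each $t$, which of the two is used as $b_{t,j}$.
\end{proof}

Theorem~\ref{th:simulation} therefore applies to every walker. We let each
walker choose from its menus as in Lemma~\ref{lem:soundness}, with its own
private coins. A walker whose cell is not busy always takes its default.
In particular, if cell $j$ is not busy in round $t$, then the position of
$(j,0)$ in that round has colour $b_{t,j}$.

\begin{lem}[Decoding]\label{lem:decoding}
Let $t>t_0$. The triple $(S_t,\pi_t,\rho_t)$ is a function of $(j,e)$ and
of the configuration before the move of $(j,e)$ in round $t$. This
function does not depend on $t$.
\end{lem}

\begin{proof}
Suppose first that cell $j$ is not in the front. The front has then
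completed round $t$. The colours of the positions of its walkers $(j',0)$
form a word within distance $s$ of $\enc(S_t)\oplus\rho_t$. By
Lemma~\ref{lem:compression}(3), this word determines $S_t$ and $\rho_t$.

Knowing the phase, we form a guess of the arrangement. We assign each
occupied vertex to the ring token of its colour that supplied the
occupant's cell in the round of the occupant's last move. We assign the
empty vertices to a fixed slot. The guess can differ from $\pi_t$, or from
$\pi_{t-1}$, only at:
\begin{itemize}
\item the $n-2m$ empty vertices;
\item the at most $2s$ vertices whose occupant took an offer;
\item the at most $2(3h+w)$ vertices moved by the shuffles of round $t$.
\end{itemize}
So both $\pi_t$ and $\pi_{t-1}$ are within distance $d$ of the guess. By
Lemma~\ref{lem:compression}(2), $\pi_t$ is the only arrangement within
that distance whose hash is the one in $S_t$.

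Suppose now that cell $j$ is in the front. The middle and the back are
then still at their positions of round $t-1$. The same argument, applied
to the back, gives $S_{t-1}$, $\rho_{t-1}$ and $\pi_{t-1}$. These identify
the generators of round $t-1$. Removing the pad $\rho_{t-1}$ from their
symbols gives $\xi_t$, that is, $\omega_t$ and $\rho_t$. Finally,
$(S_{t-1},\pi_{t-1},\omega_t)$ determines $(S_t,\pi_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $n$ is large, since otherwise one walker suffices after
increasing $C$. By Lemma~\ref{lem:hiding}, Theorem~\ref{th:simulation} and
Lemma~\ref{lem:soundness}, each walker performs a simple random walk on
the chosen graph. By Lemma~\ref{lem:avoidance}, they never collide. Their
number is $2m=n-O(\sqrt n\,\ln^{3/2}n)$.

We check the Markov property at the move of $(j,e)$ in a round $t>t_0$.
Condition on $\xi_1,\dots,\xi_t$, on the private coins used so far, and on
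the bits of $\xi_{t+1}$ that belong to generators whose first walker has
already moved. These data determine all earlier positions. It is thus
enough to show that the conditional law of the move can be computed from
$(j,e)$ and the configuration. By Lemma~\ref{lem:decoding}, we may use
$(S_t,\pi_t,\rho_t)$, which in particular tells us which of the following
cases holds.
\begin{itemize}
\item \emph{Cell $j$ is neither busy nor a generator.} Its symbol is
  determined by $S_t$ and $\rho_t$. The walker moves to the default of
  colour $b_{t,j}\oplus e$.

\item \emph{Cell $j$ is the $i$-th generator.} If $e=0$, the move is
  determined by $\rho_t$, the two defaults, and bit $i$ of $\xi_{t+1}$.
  The conditional law of this bit depends only on the preceding $i-1$
  bits. These can be read from the preceding generators, using $\rho_t$.
  If $e=1$, the walker moves to the default that $(j,0)$ did not take.

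\item \emph{Cell $j$ is busy.} Its symbol is $\tau_t$, which is in $S_t$.
  Its previous symbol is also available. If the cell was busy in round
  $t-1$, that symbol is $\tau_{t-1}$. Otherwise the walker is standing on
  its previous default, whose colour is $b_{t-1,j}\oplus e$. Together with
  $(S_t,\pi_t)$, the two symbols determine the menu $M_t$ and the local
  data, and hence $\mu_t$. The move has law $\sel(\mu_t,x,M_t)$, where $x$
  is the current position of the walker.
\end{itemize}
None of these computations uses $t$, except through the phase stored in the
record. So the coupling is Markovian. We define its transition rules
arbitrarily on configurations that never occur.

Finally, consider the initial laws from which these rules produce an
avoidance coupling. They form a compact convex set, because the
requirements on each finite stretch of time are linear equations in the
initial law. This set contains the law of the configuration at the end of
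round $t$, for every $t\ge t_0$. Any limit point of the Ces\`aro averages
of these laws belongs to the set and is invariant under a full round.
Starting from it gives a stationary coupling.
\end{proof}

\section{Conclusions}

We have shown that Markovian avoidance couplings can occupy all but
$O(\sqrt n\,\log^{3/2}n)$ vertices of a complete graph. Simulation lets us
correct each walker separately, from inequalities that have some slack.
It also leaves the joint law of the symbols free, and we used that freedom
as memory.

Several questions remain. We have not determined the least possible number
of empty vertices, for which~\cite{BS19} gives a lower bound of order
$\log n$. Our analysis cannot go below order $\sqrt n$: a hub of size $h$
needs at least order $n/h$ rounds to refresh the conveyor, and recalling
vertices over that many rounds needs as many offer slots. We also do not
settle whether a Markovian coupling of $k$ walkers always yields one of
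$k-1$ walkers, as asked in~\cite{AHMWW13}. Finally, our transition rules
rely on exact conditional probabilities and on objects found by exhaustive
search. We do not know whether rules computable in polynomial time can
achieve the same bound.

\newpage
\appendix
\section{Proofs}\label{sec:proofs}

\proofof{Lemma}{lem:matching}

Build a network with an edge of capacity $\mu(M)$ from the source to each
set $M$, an edge of infinite capacity from $M$ to each
$v\in M\cap\Gamma(x)$, and an edge of capacity $1/|\Gamma(x)|$ from each
$v\in\Gamma(x)$ to the sink. Take a cut of finite capacity, and let $A$ be
the set of vertices of $\Gamma(x)$ on the side of the sink. Every $M$ that
meets $A$ is on that side too. The capacity of the cut is therefore at
least
\[
  \mu\{M:M\cap A\ne\emptyset\}+\frac{|\Gamma(x)|-|A|}{|\Gamma(x)|}\ge1 .
\]
By the max-flow/min-cut theorem there is a flow of value $1$. It saturates
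all edges at the source and at the sink. If $\mu(M)>0$, let
$\sel(\mu,x,M)$ give to $v$ the flow from $M$ to $v$, divided by $\mu(M)$.
Otherwise let it be any distribution on $M$. \qed

\proofof{Lemma}{lem:avoidance}

The items of one round are pairwise distinct, by induction on the round.
Defaults and spare offers lie on distinct tokens. Recalled offers lie in
offer slots, and they were items of distinct cells in one earlier round.
Each item has one owner, so the menus of a round are disjoint.

Let $v$ be in the menu of $(j,e)$ in a round $t>t_0$. We show that no later
walker owned $v$ in round $t-1$. A vertex in $I$ is never an item. A vertex
on a token at time $t$ was, at time $t-1$, in $I$ or on the same token.
\begin{itemize}
\item If $v$ is a default, its token supplied cell $j-1$ in round $t-1$, or
  no cell if $j=1$.
\item If $v$ is a spare offer, its bank was not used in round $t-1$.
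\item If $v$ is recalled with $a\ge2$, it was in $I$ at time $t-1$.
\item If $v$ is recalled with $a=1$, it was an item of cell $j$. By the
  definition of the menus, it was owned by $(j,e)$ itself. \qed
\end{itemize}

\proofof{Lemma}{lem:shuffle}

The conditioning imposes the following requirements on the matching. Some
slots of $I$ are matched to prescribed tokens, and some are unmatched. Some
tokens are matched, to unspecified partners, and some are unmatched. There
are at most $z$ requirements in all. For every matching that meets them,
the permutation of the hub produces the remaining prescribed images with
the same probability. So the matching is uniform among those that meet the
requirements.

Remove the $g\le z$ prescribed pairs. The rest of the matching consists of
three uniform choices: a set of $h-g$ unconstrained slots of $I$, an
independent set of $h-g$ tokens that respects the requirements, and a
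bijection between the two sets.

If $y$ is a token, it either belongs to a prescribed pair or is
unconstrained. At least $h-z$ unconstrained tokens are chosen, out of at
most $n/2$. So $y$ is matched with probability at least $(2-o(1))\theta$.
If $y\in I$, it is matched with probability $1/2+o(1)$. Given that it is
matched, its partner is outside $U$ with probability at most
$2z/(h-z)=o(1)$. This proves the first claim of item~2.

It follows that, after the exchange, the content of $y$ is in the hub with
probability at least $(2-o(1))\theta$ in all cases, including $y\in O$. If
$y\in I$, this probability is $1/2+o(1)$. The permutation of the hub then
sends it to a uniform hub slot among those that are not prescribed images.
That slot is in $I$ with probability at least $(2h-z)/(2h+w)=1-o(1)$, and
in $O$ with probability at least $(w-z)/(2h+w)\ge w/(3h)$. Multiplying
gives the other three claims. \qed

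\medskip
We record two facts that are used below.

\emph{Known trajectories.} Condition on the trajectories of at most $z$
vertices. This conditions each shuffle separately on the images of at most
$z$ slots, so the shuffles stay independent. Lemma~\ref{lem:shuffle} then
applies in every round to any other vertex. In particular, whatever its
past, such a vertex moves to $I$ and then to $U$ in the next two rounds
with probability at least $\theta/3$. It moves to $I$ and then to $O$ with
probability at least $\theta w/(7h)=w/(7n)$.

\emph{Relabelling.} Let $\varphi$ be a permutation of the slots that
preserves $I$, $O$ and the set of tokens. Replacing each shuffle $\sigma$
after time $q$ by $\varphi\sigma\varphi^{-1}$ preserves the law of the
process. If $\varphi$ fixes $\pi_q(v)$, it changes each later slot
$\pi_r(v)$ to $\varphi(\pi_r(v))$. If $\varphi$ exchanges $\pi_q(u)$ and
$\pi_q(v)$, it changes $\pi_r(u)$ to $\varphi(\pi_r(v))$.

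\proofof{Lemma}{lem:release}

Let $U$ be the set of unread tokens. The \emph{outline} of a vertex at a
given time is its slot, if that slot is a read token. Otherwise the outline
only says which of $U$, $I$ and $O$ contains the slot. The event $E$ is
determined by the outlines of the vertices of $Z$. By relabelling, the law
of their future outlines, given all arrangements so far, depends only on
their present outlines.

Fix $q\le R-2$, and arrangements $\pi_0,\dots,\pi_q$ compatible with $E$ in
which $x$ holds some $v\in Z$ at time $q$. All probabilities below are
conditional on these arrangements. We claim that
\begin{equation}\label{eq:release}
  \Pr(\text{$x$ holds a vertex outside $Z$ at time $q+1$ or $q+2$}\mid E)
  \ge\theta/6 .
\end{equation}

We first show that, given $E$, the outline of $v$ differs from $U$ at time
$q+1$ or $q+2$ with probability at least $\theta/3$. Condition on all
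outlines of all vertices of $Z$, except that of $v$ at time $q+1$. If the
outline of $v$ at time $q+2$ is not $U$, there is nothing to prove.
Otherwise, its outline at time $q+1$ is $U$ or $I$: a vertex cannot change
token in one round, nor move from $O$ to a token. The choice between $U$ and
$I$ does not affect $E$, because a constraint mentions $I$ at time $q+1$
only together with $O$ at time $q+2$. Outlines after time $q+2$ give no
further information about this choice. Let $B$ be the event that fixes the
outlines of $Z\setminus\{v\}$ at times $q+1$ and $q+2$. The probability of
the choice $I$ is then
\[
  \Pr\bigl(\pi_{q+1}(v)\in I\bigm|B,\ \pi_{q+2}(v)\in U\bigr)
  \ge\Pr\bigl(\pi_{q+1}(v)\in I,\ \pi_{q+2}(v)\in U\bigm|B\bigr)
  \ge\theta/3 .
\]
The last step follows by conditioning further on the exact slots of
$Z\setminus\{v\}$.

Now condition on all outlines of $Z$, and let $r\in\{q+1,q+2\}$ be the first
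time after $q$ at which the outline of $v$ is not $U$. Then $x$ belongs to
the set $Y$ of tokens matched in round $r$. Given $Y$ and the arrangements
before round $r$, the law of $\pi_r$ is invariant under permuting the
contents of $Y\cap U$. Such a permutation changes neither the outlines at
time $r$ nor the law of later outlines, so the invariance survives our
conditioning. Hence $x$ receives a vertex of $Z$ with probability at most
$z/(h-z)\le1/2$. This proves~\eqref{eq:release}.

Applying~\eqref{eq:release} for $q=0,2,\dots,R/2-2$ gives
\[
  \Pr(\kappa>R/2\mid E)\le(1-\theta/6)^{R/4}\le e^{-\theta R/24}\le n^{-4}.
  \tag*{\qed}
\]

\proofof{Lemma}{lem:forgetting}

Let $Z$ consist of $u$ and the vertices mentioned in $E$, and let $\kappa$
be as in Lemma~\ref{lem:release}. Fix a history
$\mathcal H=(\pi_0,\dots,\pi_\kappa)$ compatible with $E$, with
$\kappa\le R/2$. Let $U'$ be the set of unread tokens that hold no vertex of
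$Z$ at time $\kappa$. Then $x\in U'$, and $U'$ omits at most $2z$ tokens.
For large $n$, at most $3h$ slots of this colour are outside $U'$, and
\[
  n/2-3h+z\le|U'|\le n/2 .
\]
For $y\in U'$, relabelling by the transposition of $x$ and $y$ after time
$\kappa$ preserves $E$. It also exchanges the events $\pi_R(u)=x$ and
$\pi_R(u)=y$. Therefore
\begin{equation}\label{eq:uniform}
  \Pr(\pi_R(u)=x\mid\mathcal H,E)
  =\frac{\Pr(\pi_R(u)\in U'\mid\mathcal H,E)}{|U'|}.
\end{equation}
With Lemma~\ref{lem:release}, this gives the upper bound:
\[
  \Pr(\pi_R(u)=x\mid E)\le\frac1{n/2-3h}+n^{-4}\le\frac2n(1+7\theta).
\]

Suppose now that $u$ is not seen. Write $E=E'\cap E_u$, where $E_u$ collects
the constraints on $u$, all of which are denials, and $E'$ collects the
others. Let $\Pr'$ denote probability given $\mathcal H$ and $E'$. Let
$\lambda$ be the first time after $\kappa$ at which $u$ is on a token of
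$U'$. Let $F$ be the event that $\lambda\le R$ and that the denials in $E_u$
with time at most $\lambda$ hold.

The event $E'$ is determined by the trajectories of $Z\setminus\{u\}$. Given
these, in any two consecutive rounds $u$ moves to $I$ and then to $U'$ with
probability at least $\theta/3$. If it does so in rounds $\kappa+1$ and
$\kappa+2$, then $F$ holds. Hence
\begin{equation}\label{eq:lambda}
  {\Pr}'(F)\ge\theta/3,
  \qquad
  {\Pr}'(\lambda>R)\le(1-\theta/3)^{R/4}\le n^{-8}.
\end{equation}

Condition $\Pr'$ further on a history up to time $\lambda$ for which $F$
holds. Let $J$ consist of $u$ and the vertices outside $Z$ that are on $U'$
at time $\lambda$. Then $|J|\ge n/2-3h$. For $v\in J$, relabelling by the
transposition of $\pi_\lambda(u)$ and $\pi_\lambda(v)$ preserves $E'$, $O$
and $U'$. So all members of $J$ are equally likely to be in $O$ at any given
later time, and equally likely to be outside $U'$ at time $R$. Since a slot
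holds one vertex, these probabilities are at most $w/|J|$ and $3h/|J|$. In
particular, $u$ avoids $O$ at all times in $(\lambda,R]$ with probability at
least $1-Rw/|J|\ge1/2$, and in that case $E_u$ holds.

Averaging over these histories, we obtain
\[
  {\Pr}'(E_u)\ge\tfrac12{\Pr}'(F),
  \qquad
  {\Pr}'(E_u,\ \pi_R(u)\notin U')\le n^{-8}+\frac{3h}{n/2-3h}\,{\Pr}'(F).
\]
By~\eqref{eq:lambda}, it follows that
\[
  \Pr(\pi_R(u)\notin U'\mid\mathcal H,E)
  \le\frac{6n^{-8}}{\theta}+\frac{6h}{n/2-3h}=(12+o(1))\,\theta .
\]
Together with~\eqref{eq:uniform} and Lemma~\ref{lem:release}, this gives
\[
  \Pr(\pi_R(u)=x\mid E)
  \ge(1-n^{-4})\bigl(1-(12+o(1))\theta\bigr)\frac2n
  \ge\frac2n(1-13\theta).
  \tag*{\qed}
\]

\proofof{Lemma}{lem:estimates}

We first describe the conditioning on $\View_t$. Fix the shuffles up to
round $t-R$, and the modes and the symbols of cell $j$ up to round $t-1$.
The rest of the view specifies items in rounds $t-R+1,\dots,t-1$. We express
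these values, round by round, as constraints.
\begin{itemize}
\item The value of a default is a sighting.
\item Under a spare instruction, the mode determines whether the cell is busy
  and which token supplies the offer. The value of the offer is a sighting.
\item Under a recall instruction, the vertex to be recalled is an item of the
  cell from round $t-2$ or earlier, so it has already been specified. If that
  item exists, the presence of the offer is a grant and its absence is a
  denial.
\end{itemize}
In round $t-1$ we include only the walker's own default, and we include the
constraint on the offer only if $e_{t-1}=e$.

Each constraint concerns one colour. Taking $t-R$ as time $0$, we obtain for
each colour $c$ an observation $E_c$ with at most $2R$ constraints, determined
by the local data. Given $\View_t$, the two colours are independent, and the
shuffles of colour $c$ in rounds $t-R+1,\dots,t$ are conditioned exactly on
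$E_c$. The mode of round $t$ and the symbol $b_{t,j}$ keep their laws, and are
independent of each other and of these shuffles. The seen vertices are exactly
the recent ones. Ring token $j-t$ is unread in both colours, since $R\le m$.

\emph{Items 1 and 2.} The default $D$ has the colour of $u$ with probability
$1/2$, so both bounds on $p(u)$ follow from Lemma~\ref{lem:forgetting}. At time
$t-1$, a vertex of $M_{t-1}$ was neither in $I$ nor on ring token $j-t$. So it
cannot be $D$.

\emph{Item 3, when $v$ is not recent.} Conditioning on $D=u$ fixes $b_{t,j}$
and adds one sighting, which does not concern $v$. In the colour of $v$, at
least $s-z$ tokens of bank $t\bmod2$ are unread. For each of them, the mode
gives its content to our walker with probability $1/(8m)\ge1/(4n)$, and these
events are disjoint. A spare offer was not an item in round $t-1$, so it is
never omitted from the menu. By Lemma~\ref{lem:forgetting},
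\[
  \Pr(Q=v\mid\View_t,D=u)
  \ge(s-z)\cdot\frac1{4n}\cdot\frac2n(1-13\theta)
  \ge\frac{s}{3n^2}=\frac{50\theta}{n}.
\]

\emph{Item 3, when $v$ is recent.} Suppose first that the walker owned $v$ in
round $t-1$, and put $a=1$. Condition on all shuffles up to round $t-1$ and on
$\pi_t(u)$. By Lemma~\ref{lem:shuffle}, $\pi_t(v)\in O$ with probability at
least $w/(7n)$.

Otherwise, $v$ was an item of the cell in a round $t-a$ with $2\le a<R$.
Condition on all shuffles up to round $t-2$. At most three constraints remain:
two from round $t-1$, and the sighting of $u$. The only one that can concern
$v$ is a denial at time $t-1$. Leave that denial aside, and condition on the
slots at times $t-1$ and $t$ of the other vertices concerned. Then
$\pi_{t-1}(v)\in I$ and $\pi_t(v)\in O$ with probability at least $w/(7n)$.
This event implies the denial, so conditioning on the denial cannot lower its
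probability.

In both cases, let $i$ be the number of $v$ as an item of round $t-a$. With
probability $1/(12R)$, independently, we have $e_t=e$ and the instruction
$\recall(a,i)$. The walker is then offered $v$. The other walker of the cell
did not own $v$ in round $t-1$, so $Q=v$. Therefore
\[
  \Pr(Q=v\mid\View_t,D=u)\ge\frac1{12R}\cdot\frac{w}{7n}=\frac4n .
  \tag*{\qed}
\]

\proofof{Theorem}{th:simulation}

Fix $\View_t$, a vertex $x\in M_{t-1}$ and a set $A\subseteq\Gamma(x)$. Extend
the functions $p$ and $f$ of Lemma~\ref{lem:estimates} additively to sets.
Summing item~3 over $v\in A$ and over the values $u\notin A$ of $D$, we get
\begin{equation}\label{eq:miss}
  \Pr(M_t\cap A=\emptyset\mid\View_t)\le(1-p(A))(1-f(A)).
\end{equation}

Suppose that $|A|\ge n/2$, so that $f(A)\ge25\theta$. Since $p(x)=0$, the
distribution $p$ is supported on $\Gamma(x)$. By item~1, the right-hand side
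of~\eqref{eq:miss} is at most
\[
  \frac{|\Gamma(x)|-|A|}{n}\,(1+7\theta)(1-25\theta)
  \le1-\frac{|A|}{|\Gamma(x)|}.
\]

Suppose instead that $|A|<n/2$, so that $p(A)\le2/3$. By~\eqref{eq:miss},
\[
  \Pr(M_t\cap A\ne\emptyset\mid\View_t)
  \ge p(A)+\tfrac13f(A)=\sum_{v\in A}\bigl(p(v)+\tfrac13f(v)\bigr).
\]
A recent vertex contributes at least $4/(3n)$. Any other vertex contributes at
least $(1-13\theta+50\theta/3)/n\ge(1+3\theta)/n$. Both quantities are at least
$1/(n-1)\ge1/|\Gamma(x)|$. This proves~\eqref{eq:hall} for both graphs. The
other requirements of Definition~\ref{def:simulation} follow directly from the
definitions of the menus and views.

It remains to prove the last two claims. The law $\mu_t$ is determined by the
conditional probabilities of the events ``$D=u$'' and ``$D=u$ and $Q=v$''. Fix
the mode and the symbol of round $t$. The event $D=u$ is then either impossible
or a sighting of $u$. The event $Q=v$ is either impossible, or a sighting of
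$v$, or a grant for $v$. The local data determine which of these is the case;
here we use that an offer recalled with $a=1$ enters the menu only if the walker
itself owned it in round $t-1$.

Hence each of these conditional probabilities is an average, over modes and
symbols, of terms
\[
  \frac{\Pr(E_0\cap E_1\cap B\mid\pi_{t-R})}{\Pr(E_0\cap E_1\mid\pi_{t-R})},
\]
where $E_0,E_1$ are the observations in the proof of
Lemma~\ref{lem:estimates}, and $B$ is impossible or consists of at most two
constraints. This expression depends only on $(j,e)$ and on the local data.

The same expression is valid when the shuffles are drawn from admissible laws,
since its derivation uses only their independence and their support. It involves
the trajectories of at most $2R+2\le z$ vertices of each colour. By induction on
time, such trajectories have the same law, given $\pi_{t-R}$, under admissible
laws as under true shuffles. So every value of the local data that occurs with
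admissible laws also occurs with true shuffles, and gives the same $\mu_t$. In
particular, \eqref{eq:hall} continues to hold. \qed

\proofof{Lemma}{lem:compression}

For item~1, associate with each permutation of the slots a $0/1$ vector indexed
by pairs of $z$-tuples of slots. An entry says whether the permutation sends the
first tuple to the second. The dimension is at most $n^{2z}$. The expected vector
of a shuffle is in the convex hull of the vectors of its support. By
Carath\'eodory's theorem, it is a convex combination of at most $n^{2z}+1$ of
them. The coefficients define an admissible law.

For item~2, join two distinct arrangements if they differ on at most $2d$
vertices. This graph has maximum degree less than $(n^2+1)^{2d}$. A greedy proper
colouring uses at most that many colours, and we let $\hash$ be the binary name
of the colour.

For item~3, choose the words $\enc(S)$ one at a time, each at distance greater
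than $2s$ from all earlier words and from their complements. One choice rules out
at most $2(\ell+1)^{2s}=2^{o(n)}$ words. Since $\ell=n/6-o(n)$, we can make
$2^{\lfloor n/10\rfloor}$ choices. Finally, each word is at distance $\ell>2s$
from its own complement. \qed

\end{document}
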